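\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Main Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}

\def\ZFC{\mathsf{ZFC}}
\def\CH{\mathsf{CH}}
\def\PD{\mathsf{PD}}
\def\MA{\mathsf{MA}}
\def\WO{\mathsf{WO}}
\def\Col{\mathrm{Col}}
\def\R{\mathbb R}

\begin{document}

\title[Generic Invariance of Reflecting Ordinals]{Generic Invariance of Reflecting Ordinals and Determinacy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask when the least $\Sigma^1_n$- and $\Pi^1_n$-reflecting ordinals are immune to set forcing, over an arbitrary model of $\ZFC$. If in every generic extension they are ordered as they are under Projective Determinacy, then $\Delta^1_2$-determinacy holds and there is an inner model with a Woodin cardinal. Given two measurable cardinals, the single inequality $\pi^1_3<\sigma^1_3$ is equivalent to $\Delta^1_2$-determinacy. We also find, for every $n$, the exact consistency strength of the statement that forcing cannot move $\sigma^1_n$ or $\pi^1_n$.
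\end{abstract}

\maketitle

\section{Introduction}\label{SectIntro}

Let $\Gamma$ be one of the classes $\Sigma^1_n$, $\Pi^1_n$. An ordinal $\alpha>0$ is \emph{$\Gamma$-reflecting} if every $\Gamma$ sentence with ordinal parameters that is true in $L_\alpha$ is true in some smaller $L_{\alpha'}$ containing the parameters. Second order quantifiers range over all subsets of the structure, so the notion depends on the surrounding universe. We write $\sigma^1_n$ and $\pi^1_n$ for the least $\Sigma^1_n$- and $\Pi^1_n$-reflecting ordinals, and $\sigma^1_n(x)$, $\pi^1_n(x)$ when the sentences may mention a real $x$.

The problem of comparing these ordinals goes back to Richter and Aczel \cite{RiAc74}. Aanderaa \cite{Aa74} showed that $\pi^1_1<\sigma^1_1$, and $\ZFC$ also proves $\sigma^1_2<\pi^1_2$. Above that, the answer depends on the axioms. In $L$ one has $\sigma^1_n<\pi^1_n$ for all $n\geq 3$, by Cutland \cite{Cu80}. Under Projective Determinacy ($\PD$), Kechris \cite{Ke75} proved that the order alternates, so that
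\begin{equation}\label{eqKechris}
\pi^1_{2n+1}<\sigma^1_{2n+1}\qquad\text{for all } n<\omega .
\end{equation}
Aguilera and Switzer \cite{AgSw23} raised the question of what happens in other models. Working over $L$, they showed that many definable forcing notions leave the ordinals fixed, whereas collapsing $\omega_1$ increases them.

Here we allow every set forcing and every ground model. Given a proper class of Woodin cardinals, forcing changes none of the ordinals and \eqref{eqKechris} holds in all generic extensions. Our aim is to find out how much of this hypothesis can be recovered from its consequences. It matters that all extensions are considered, since in a single model even $\Pi^1_3$-uniformization can be had without large cardinals, by Hoffelner \cite{Ho21}. Our first result is a theorem of $\ZFC$.

\begin{maintheorem}\label{Main1}
Suppose that \eqref{eqKechris} holds in every generic extension. Then every set has a sharp, $\Delta^1_2$-determinacy holds, and there is an inner model with a Woodin cardinal.
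\end{maintheorem}

At the third level the correspondence between the order and determinacy is exact.

\begin{maintheorem}\label{Main2}\
\begin{enumerate}
\item If there are two measurable cardinals, then $\pi^1_3<\sigma^1_3$ if and only if $\Delta^1_2$-determinacy holds.
\item In $\ZFC$, boldface $\boldsymbol\Delta^1_2$-determinacy holds in every generic extension if and only if every generic extension satisfies $\pi^1_3(x)<\sigma^1_3(x)$ for all reals $x$.
\end{enumerate}
\end{maintheorem}

Call one of these ordinals \emph{frozen} if it has the same value in all generic extensions. Freezing the ordinals turns out to be cheaper than freezing them in Kechris' order, and we compute the cost at each level.

\begin{maintheorem}\label{Main3}
For each $n<\omega$ the following are equiconsistent over $\ZFC$:
\begin{enumerate}
\item $\sigma^1_{n+4}$ and $\pi^1_{n+4}$ are frozen;
\item the values of $\min(\sigma^1_{n+4},\pi^1_{n+4})$ in generic extensions are bounded;
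\item there are $n$ strong cardinals (if $n\geq1$), or every set has a sharp (if $n=0$).
\end{enumerate}
Freezing all the $\sigma^1_n$ and $\pi^1_n$ is equiconsistent with infinitely many strong cardinals, while $\sigma^1_3$ and $\pi^1_3$ can be frozen by forcing over any model of $\ZFC$.
\end{maintheorem}

The lower bound comes from a coding theorem: if $n\geq1$ and there is no inner model with $n$ strong cardinals, then any real can be forced to be lightface $\Delta^1_{n+4}$.

The closest earlier results are the following. Steel \cite[\S7]{St96} proved the $\Sigma^1_3$-correctness of the core model, and used it to derive $\boldsymbol\Delta^1_2$-determinacy from sharps together with $\Sigma^1_3(x)$-separation for all reals $x$. His correctness theorem is the main input to \S\ref{SectThird}. Woodin and Hauser \cite{Ha95} showed that generic absoluteness of projective truth with real parameters is equiconsistent with infinitely many strong cardinals. Below that hypothesis Caicedo and Schindler \cite{CaSc06} forced a projective wellorder of the reals. Leshem and Magidor \cite{LeMa99} showed that $\delta^1_4$ can be forced arbitrarily high over $L$. In Main Theorems \ref{Main1} and \ref{Main3} the hypotheses on the ordinals involve no real parameters, so all definitions must be made lightface over a ground model about which nothing is known.

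Our converse to Kechris' theorem is partial: we recover determinacy at the level $\Delta^1_2$, and not all of $\PD$. We return to this in \S\ref{SectConclusion}.

\section{Basic Facts and Preliminaries}

Generic extensions are always by set forcing, and $V$ counts as one. A relation involving countable ordinals is said to be in $\Gamma$ if it is in $\Gamma$ once the ordinals are replaced by their codes in $\WO$. We write $|w|$ for the ordinal coded by $w$. For $n\geq2$, bounded ordinal quantifiers preserve $\Sigma^1_n$ and $\Pi^1_n$. A countable ordinal $\alpha>0$ is \emph{$\Gamma$-describable} if there are a relation $R$ in $\Gamma$ and a nonempty tuple $\vec\beta<\alpha$ such that $\alpha$ is the least ordinal above $\vec\beta$ with $R(\alpha,\vec\beta)$. The next two lemmas relativize to any real.

\begin{lemma}\label{describe}
Let $n\geq3$, let $\Gamma$ be $\Sigma^1_n$ or $\Pi^1_n$, and let $\varphi_e$ be the $e$-th $\Gamma$ formula. The relation $L_\alpha\models\varphi_e(\vec\beta)$ on countable ordinals is in $\Gamma$. A countable ordinal $\alpha>0$ is $\Gamma$-reflecting if and only if it is not $\Gamma$-describable.
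\end{lemma}

\begin{proof}
A code for $\alpha$ yields, in a $\Delta^1_2$ way, a copy of $L_\alpha$ on a subset of $\omega$. This turns second order quantifiers into real quantifiers. The first assertion follows, and so does the fact that non-reflecting ordinals are describable.

Suppose that $R$ and $\vec\beta$ describe $\alpha$. Successor ordinals do not reflect, so let $\alpha$ be a limit. For a countable limit $\alpha'$, we can express $R(\alpha',\vec\beta)$ over $L_{\alpha'}$ by saying that for some (equivalently, every) bijection between $\omega$ and the ordinals, the induced codes satisfy $R$. This is a $\Gamma$ formula independent of $\alpha'$. Its conjunction with ``there is no largest ordinal'' holds first at $\alpha$.
\end{proof}

Say that $\Sigma^1_n$ has \emph{selection} if every $\Sigma^1_n$ subset of $\omega\times\R$ is uniformized by a $\Sigma^1_n$ set. The following isolates the familiar reason for the order in $L$.

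\begin{lemma}\label{selection}
If $n\geq3$ and $\Sigma^1_n$ has selection, then $\sigma^1_n<\pi^1_n$.
\end{lemma}

\begin{proof}
Let $B$ be a $\Sigma^1_n$ uniformization of a universal $\Sigma^1_n$ subset of $\omega\times\R$, and let $D=\{y:\exists e\,B(e,y)\}$. This is a countable $\Sigma^1_n$ set of $\Sigma^1_n$ singletons. It meets every nonempty set that is $\Sigma^1_n$ in parameters from $D$. So the ordinals with codes in $D$ form a countable limit ordinal $\delta$.

If $R$ is $\Sigma^1_n$, $\vec\beta<\delta$ and $R(\delta,\vec\beta)$, then $D$ contains a code of some $\alpha>\vec\beta$ with $R(\alpha,\vec\beta)$. Thus $\delta$ is $\Sigma^1_n$-reflecting. On the other hand, each $\alpha<\delta$ is, for a suitable $e$, the only ordinal satisfying $\forall w\,(B(e,w)\to|w|=\alpha)$. Moreover $\delta$ is the least $\alpha$ satisfying $\forall w\in D\cap\WO\,(|w|<\alpha)$. These conditions are $\Pi^1_n$, so $\sigma^1_n\leq\delta<\pi^1_n$.
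\end{proof}

We next fix notation for almost disjoint coding \cite{JeSo70}. Let $j\geq2$. A \emph{$j$-sequence} is a sequence $\langle r_\xi:\xi<\omega_1\rangle$ of distinct reals such that the relation $r=r_\xi$ is $\boldsymbol\Sigma^1_j$. A real $p$ is a \emph{frame} if the $p$-th section of a fixed universal $\Sigma^1_j$ set defines such a sequence $\langle r^p_\xi:\xi<\omega_1\rangle$ in the codes. Let $a(r)\subseteq\omega$ be the set of codes of finite initial segments of $r$. For a frame $p$ and $c\subseteq\omega$ put
\[
f_{p,c}(\xi)=\{i<\omega: c\cap a(r^p_{\omega\cdot\xi+i})\text{ is finite}\}.
\]

\begin{lemma}\label{frames}
The set of frames is $\Pi^1_{j+1}$, and the relation $y=f_{p,c}(\xi)$ is $\Delta^1_j$ uniformly in frames $p$. If $\MA_{\omega_1}$ holds and $p$ is a frame, then every function from $\omega_1$ to $\mathcal P(\omega)$ is $f_{p,c}$ for some $c$.
\end{lemma}

\begin{proof}
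Totality of a $\Sigma^1_j$ relation on $\WO$ is $\Pi^1_{j+1}$. It is $\Pi^1_j$ to say that values at $w,w'\in\WO$ agree exactly when $|w|=|w'|$. For a frame, the reals $r^p_{\omega\cdot\xi+i}$ can be quantified either existentially or universally. The last assertion is almost disjoint coding under $\MA_{\omega_1}$.
\end{proof}

Finally we state the core model theory needed in \S\S\ref{SectOrder} and \ref{SectValues}. Items (1) and (2) are in \cite{JeSt13}. Item (3) is due to Hauser and Schindler \cite{HaSc00}; see also \cite{CaSc06}. Its last sentence belongs to the theory of Dodd and Jensen \cite{DoJe81}. We write $K$ for $K(\emptyset)$.

\begin{theorem}\label{core}
Let $x$ be a real that belongs to no inner model with infinitely many strong cardinals. Then the core model $K(x)$ exists and has the following properties.
\begin{enumerate}
\item It is an inner model of $\ZFC$ containing $x$, and it is the same in all generic extensions.
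\item It computes successors of singular cardinals correctly.
\item Suppose that at most $m$ cardinals are strong in $K(x)|\lambda$. In any generic extension where $\omega_1=(\lambda^+)^{K(x)}$ and $\lambda$ is a cardinal of $K(x)$, the set of reals coding countable initial segments of $K(x)$ is both $\Sigma^1_{m+5}(x)$ and $\boldsymbol\Sigma^1_{m+3}$. If $x$ belongs to no inner model with a measurable cardinal, this set is $\Sigma^1_4(x)$.
\end{enumerate}
\end{theorem}

For such an $x$, let $m$ be the number of strong cardinals of $K(x)$. Call a singular cardinal $\lambda$ \emph{suitable} if at most $m$ cardinals are strong in $K(x)|\lambda$.

\begin{lemma}\label{sequence}
There are arbitrarily large suitable cardinals. If $\lambda$ is suitable and $g\subseteq\Col(\omega,\lambda)$ is generic, then some sequence in $V[g]$ is an $(m+3)$-sequence in every generic extension of $V[g]$ with the same $\omega_1$.
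\end{lemma}

\begin{proof}
Each $\kappa$ that is not strong in $K(x)$ has a bound on its degree of strength there. Any singular cardinal closed under these bounds is suitable. In $V[g]$ we have $\omega_1=(\lambda^+)^{K(x)}$. Fix a bijection between $\omega$ and $\lambda$, and let $r_\xi$ be the real corresponding to the $\xi$-th subset of $\lambda$ in the canonical wellorder of $K(x)$. It can be read off any sufficiently long countable initial segment, so Theorem \ref{core}(3) applies.
\end{proof}

\section{The Third Level}\label{SectThird}

This section relates the order of $\sigma^1_3$ and $\pi^1_3$ to determinacy in a single model. Its main theorem contains Main Theorem \ref{Main2}(1).

\begin{theorem}\label{third}
Let $x$ be a real.
\begin{enumerate}
\item If $\Delta^1_2(x)$-determinacy holds, then $\pi^1_3(x)<\sigma^1_3(x)$.
\item Suppose that every real belongs to an inner model with two measurable cardinals. If $\Delta^1_2(x)$-determinacy fails, then $\sigma^1_3(x)<\pi^1_3(x)$.
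\end{enumerate}
\end{theorem}

The proofs relativize, so we omit $x$. Part (1) is Kechris' inequality. We prove it because we need it from the lightface hypothesis, although the sentences to be reflected have ordinal parameters.

Let $\varphi_e$ be the $e$-th $\Pi^1_3$ formula. An \emph{assertion} is a triple $a=(e,\xi,\vec\beta)$ with $\vec\beta<\xi<\omega_1$. It is \emph{true} if $L_\xi\models\varphi_e(\vec\beta)$.

\begin{lemma}\label{norm}
Assume $\Delta^1_2$-determinacy. There are $\Sigma^1_3$ relations $\preceq$ and $\prec$ on assertions such that:
\begin{enumerate}
\item on true assertions, $\preceq$ is a prewellorder and $\prec$ is its strict part;
\item if $a$ is true and $b$ is false, then $a\preceq b$ and $a\prec b$, but not $b\preceq a$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $C(a,y)$ say that $y$ is a pair whose first component codes $a$. This relation is $\Delta^1_2$. By Lemma \ref{describe} there is a $\Sigma^1_2$ set $P$ such that $a$ is true if and only if $P$ contains every $y$ with $C(a,y)$. Fix a $\Sigma^1_2$-norm $\psi$ on $P$, with value $\infty$ outside $P$. Put $\psi_a(y)=1+\psi(y)$ if $C(a,y)$, and $\psi_a(y)=0$ otherwise. Then $a$ is true exactly when $\psi_a$ omits the value $\infty$. The two relations
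\[
\psi_a(y)<\psi_b(z),\qquad\qquad \psi_a(y)\leq\psi_b(z)\ \wedge\ \psi_a(y)<\infty
\]
are $\Sigma^1_2$ in $a,b,y,z$.

In the game $G(a,b)$, Player I plays $y$, Player II plays $z$, and II wins if $\psi_a(y)\leq\psi_b(z)$. Let $a\preceq b$ mean that II has a winning strategy. Let $a\prec b$ mean that in $G(b,a)$, where I plays $z$ and II plays $y$, Player I has a strategy ensuring that $\psi_b(z)=\infty$ or $\psi_b(z)>\psi_a(y)$. Both relations are $\Sigma^1_3$. Item (2) follows by playing a real $z$ with $\psi_b(z)=\infty$.

Item (1) is the proof of the first periodicity theorem \cite[6B]{Mo09}, which needs only that $G(a,b)$ be determined for true $a,b$. By Kechris and Solovay \cite{KeSo85} (see also \cite{KoWo10}), $\Delta^1_2$-determinacy implies that for a cone of reals $u$, all ordinal definable games are determined in $L[u]$. Choose such a $u$ for which the ordinals in $a,b$ are countable in $L[u]$. Then $G(a,b)$ is determined there. Since $a$ is true, being a winning strategy is a $\Pi^1_2$ property for either player. By Shoenfield absoluteness the strategy also wins in $V$.
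\end{proof}

The next argument adapts to reflection the idea of Aanderaa \cite{Aa74} of listing true statements in the order of their norms.

\begin{proof}[Proof of Theorem \ref{third}(1)]
A \emph{label} is a pair $\ell=(e,\vec\beta)$ with $\vec\beta$ a nonempty tuple of countable ordinals. Wellorder the labels by $e$, then by the length of $\vec\beta$, then lexicographically. Call $\ell$ \emph{available at $\xi$} if $\vec\beta<\xi$, and in that case put $\ell_\xi=(e,\xi,\vec\beta)$. For a set $X$ of labels available at $\xi$, say that $\ell\in X$ \emph{wins in $X$} if
\[
\ell_\xi\preceq\ell'_\xi\text{ for all }\ell'\in X,\qquad\text{and}\qquad
\ell_\xi\prec\ell'_\xi\text{ for all }\ell'\in X\text{ preceding }\ell .
\]
If some label in $X$ is true at $\xi$, then by Lemma \ref{norm} there is exactly one winner, and it is true at $\xi$.

Given a function $t$ from $[1,\xi)$ to labels, let $X(t)$ be the set of labels available at $\xi$ and not in the range of $t$. A \emph{run} is a function $t$ on a countable interval starting at $1$ such that each $t(\xi)$ wins in $X(t{\restriction}\xi)$. Being a run is $\Sigma^1_3$.

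Build a run $s$ by recursion, continuing as long as some label in $X(s{\restriction}\xi)$ is true at $\xi$. As $s$ is injective, Fodor's lemma shows that the recursion stops at some $\rho<\omega_1$. Every label true at $\rho$ is $s(\xi)$ for some $\xi<\rho$, and so is true at $\xi$. Hence $\rho$ is $\Pi^1_3$-reflecting.

By induction, every run agrees with $s$ below $\rho$. So each $\alpha\in[1,\rho)$ is the least ordinal at which some run takes the value $s(\alpha)$. This is a $\Sigma^1_3$ description of $\alpha$ from the ordinals in $s(\alpha)$. Finally, $\rho$ is the least $\alpha$ for which there is a run $t$ on $[1,\alpha)$ with all labels in $X(t)$ false at $\alpha$. This is also a $\Sigma^1_3$ description. Therefore $\pi^1_3\leq\rho<\sigma^1_3$.
\end{proof}

For part (2) we work inside inner models, where the failure of determinacy rules out Woodin cardinals.

\begin{lemma}\label{nowoodin}
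Suppose that $\Delta^1_2$-determinacy fails, and let $N$ be an inner model in which $\Omega$ is measurable. If $A\in N$ is a bounded subset of $\Omega$, then no $\delta<\Omega$ is Woodin in $L[A]$.
\end{lemma}

\begin{proof}
Suppose that $\delta$ is Woodin in $L[A]$. Take a game given by two $\Sigma^1_2$ formulas that define complementary sets in $V$. That they do so is a $\Pi^1_3$ statement, so it holds in $N$. Let $g\subseteq\Col(\omega,\delta)$ be generic over $N$. By Martin and Solovay \cite{MaSo69}, the models $N$ and $N[g]$ have the same $\Sigma^1_3$ theory. So the formulas are complementary in $N[g]$, and hence in $L[A][g]$.

By a theorem of Woodin, collapsing a Woodin cardinal to $\omega$ forces $\Delta^1_2$-determinacy; see \cite{Ne10}. So the game is determined in $L[A][g]$. Using the $\Pi^1_2$ definition of each player's payoff, this is a $\Sigma^1_3$ statement. It passes up to $N[g]$, down to $N$, and up to $V$. Thus every $\Delta^1_2$ game is determined, a contradiction.
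\end{proof}

\begin{proof}[Proof of Theorem \ref{third}(2)]
By Lemma \ref{selection} it suffices to show that $\Sigma^1_3$ has selection. Let $\mathcal I$ be the set of countable, sound, $1$-small premice that project to $\omega$, satisfy ``every set is countable'', and are $\Pi^1_2$-iterable in the sense of \cite{St95}. This set is $\Pi^1_2$ in the codes.

Let $N$ be an inner model with measurable cardinals $\mu<\Omega$. Lemma \ref{nowoodin} has two standard consequences in $N$.

First, for every iteration tree $\mathcal T$ of limit length below $\Omega$ on a member of $\mathcal I$, some level of $L[\mathcal M(\mathcal T)]$ is a $Q$-structure. So the members of $\mathcal I$ are $(\omega_1+1)$-iterable, and of any two, one is an initial segment of the other; see \cite{St95,St96}. Since any two reals lie in a common such $N$, the set $\mathcal I$ is linearly ordered by initial segment in $V$ as well.

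Second, $K^c$ built up to $\Omega$ has no Woodin cardinal. Under this hypothesis, and given the measurable cardinal $\mu<\Omega$, Steel's theorem \cite[Theorem 7.9]{St96} says that the core model of $N$ is $\Sigma^1_3$-correct in $N$. Each of its reals belongs to an initial segment that lies in $\mathcal I$. Every real lies in such an $N$, so by Shoenfield absoluteness every nonempty $\Pi^1_2$ set meets a member of $\mathcal I$.

Now consider a relation $\exists z\,\theta(e,y,z)$ with $\theta$ in $\Pi^1_2$. Let $B(e,y)$ say that there are $\mathcal M\in\mathcal I$ and $z$ such that $(y,z)\in\mathcal M$, $\theta(e,y,z)$ holds, and $\theta(e,y',z')$ fails for all pairs $(y',z')$ preceding $(y,z)$ in the canonical wellorder of $\mathcal M$. The last quantifier ranges over a countable set, so $B$ is $\Sigma^1_3$. By the two preceding paragraphs, $B$ is a uniformization.
\end{proof}

\section{Freezing the Order}\label{SectOrder}

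We now remove the measurable cardinals from Theorem \ref{third} by showing that, when they are missing, forcing can destroy Kechris' order.

\begin{theorem}\label{order}
Let $x$ be a real.
\begin{enumerate}
\item If $x$ belongs to no inner model with infinitely many strong cardinals, then in some generic extension $\sigma^1_n<\pi^1_n$ for all sufficiently large $n$.
\item If $x$ belongs to no inner model with a strong cardinal, then in some generic extension $\sigma^1_3(q)<\pi^1_3(q)$ for some real $q$.
\end{enumerate}
\end{theorem}

The conclusion of (1) is lightface, although $x$ need not be definable. We first deduce the remaining parts of Main Theorems \ref{Main1} and \ref{Main2}.

\begin{proof}[Proof of Main Theorem \ref{Main1}]
The hypothesis passes to generic extensions. By Theorem \ref{order}(1), in each generic extension every real belongs to an inner model with infinitely many strong cardinals, and so has a sharp. Every set is coded by a real in some extension, and forcing adds no sharps. Hence every set has a sharp in $V$. Also the hypothesis on inner models in Theorem \ref{third}(2) holds. Since $\pi^1_3<\sigma^1_3$, we get $\Delta^1_2$-determinacy. By a theorem of Woodin \cite{KoWo10}, this gives an inner model with a Woodin cardinal.
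\end{proof}

\begin{proof}[Proof of Main Theorem \ref{Main2}(2)]
Determinacy gives the inequalities by Theorem \ref{third}(1). Conversely, suppose that the inequalities hold in all generic extensions. By Theorem \ref{order}(2), in each extension every real belongs to an inner model with a strong cardinal, and so to one with two measurable cardinals. Apply Theorem \ref{third}(2) there to each real.
\end{proof}

To eliminate the parameter in Theorem \ref{order}(1) we use the following result \cite[Theorem 1.1]{AbSh02}. The order type, which we need, comes from the construction: it is an iteration of length $\omega_2$ along which the reals are enumerated and coded.

\begin{theorem}[Abraham--Shelah]\label{AS}
Assume $2^{\aleph_0}=\aleph_1$ and $2^{\aleph_1}=\aleph_2$. There is a cardinal preserving generic extension satisfying $\MA+2^{\aleph_0}=\aleph_2$ in which the reals have a wellorder of type $\omega_2$ that is definable over $H(\omega_1)$, without parameters, by a formula whose second order quantifiers range over sets of size at most $\aleph_1$.
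\end{theorem}

\begin{proof}[Proof of Theorem \ref{order}]
(1) Let $m$ be the number of strong cardinals of $K(x)$, put $j=m+3$, and let $\lambda$ be suitable. Force with $\Col(\omega,\lambda)$. Then add a Cohen subset of $\omega_1$ and one of $\omega_2$, to get the hypothesis of Theorem \ref{AS}, and apply that theorem. In the final model $\omega_1=(\lambda^+)^V$. So there is a $j$-sequence, by Lemma \ref{sequence}, and hence a frame.

By Lemma \ref{frames}, the nonempty sets of reals of size at most $\aleph_1$ are exactly the ranges of the functions $f_{p,c}$. We may therefore replace the second order quantifiers in Theorem \ref{AS} by quantifiers over pairs $(p,c)$ with $p$ a frame. (This is a projective version of a device of Solovay described in \cite{AbSh02}.) No particular frame is mentioned, so the wellorder $<$ is lightface $\Delta^1_k$ for some $k>j$.

Let $n\geq k+2$. We claim that $\Sigma^1_n$ is closed under the quantifier $\forall y<z$. Let $P$ be $\Pi^1_{n-1}$, possibly with further free variables. Since $z$ has at most $\aleph_1$ predecessors, $\forall y<z\,\exists v\,P(y,v)$ holds if and only if there are $p$ and $c$ such that:
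\begin{enumerate}
\item[(i)] $p$ is a frame;
\item[(ii)] for each $y<z$ there are $\xi$ and $v$ with $f_{p,c}(\xi)=\langle y,v\rangle$;
\item[(iii)] for all $\xi$, $y$ and $v$, if $f_{p,c}(\xi)=\langle y,v\rangle$ and $y<z$, then $P(y,v)$.
\end{enumerate}
All three conditions are $\Pi^1_{n-1}$, which proves the claim. Consequently, for $Q$ in $\Pi^1_{n-1}$, the relation ``$\langle y,z\rangle$ is the $<$-least pair with $Q(e,y,z)$'' is $\Sigma^1_n$. So $\Sigma^1_n$ has selection, and Lemma \ref{selection} applies.

(2) Here a parameter is allowed, and we argue as in \cite{CaSc06}. We have $m=0$. Collapse a suitable $\lambda$ to $\omega$ and force $\CH$ without adding reals. Let $\langle r_\xi:\xi<\omega_1\rangle$ be given by Lemma \ref{sequence}, and choose $B\subseteq\omega_1$ with $H(\omega_1)=L_{\omega_1}[B]$. By almost disjoint forcing add $c\subseteq\omega$ such that
\[
\xi\in B\iff c\cap a(r_\xi)\text{ is finite}.
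\]
This forcing is ccc and contained in $H(\omega_1)$, and its generic filter is determined by $c$. Each real of the extension has a hereditarily countable name, and therefore lies in $L_{\omega_1}[B,c]$.

In the extension $\langle r_\xi:\xi<\omega_1\rangle$ is a $3$-sequence. Let $q$ code $c$ together with a parameter defining it. Then ``$\xi\in B$'' is $\Delta^1_3(q)$, so the set of codes for the structures $L_\alpha[B,c]$ with $\alpha<\omega_1$ is $\Sigma^1_3(q)$. Use these structures in place of $\mathcal I$ in the last paragraph of \S\ref{SectThird}. This shows that $\Sigma^1_3(q)$ has selection, and Lemma \ref{selection} finishes the proof.
\end{proof}

\section{Freezing the Values}\label{SectValues}

In this section we prove Main Theorem \ref{Main3}. The lower bounds rest on the following coding theorem.

\begin{theorem}\label{coding}
Let $n<\omega$ and assume one of the following:
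\begin{enumerate}
\item[(a)] $n=0$ and there is no inner model in which every set has a sharp;
\item[(b)] $n\geq1$, there is no inner model with infinitely many strong cardinals, and $K$ has fewer than $n$ strong cardinals.
\end{enumerate}
Then there are arbitrarily large $\lambda$ such that every real of $V^{\Col(\omega,\lambda)}$ is $\Delta^1_{n+4}$ in a further generic extension.
\end{theorem}

Over $K$ itself one could code a real by destroying some members of a definable sequence of stationary sets. Over an arbitrary ground model we do not know which sets of $K$ are still stationary. We therefore use a decoding procedure that finds its own stationary sets inside an Ulam matrix.

Suppose that $\lambda$ is a countably infinite ordinal, and that $\vec e=\langle e_\xi:\lambda\leq\xi<\omega_1\rangle$ is a sequence of surjections $e_\xi\colon\lambda\to\xi$. Put $S^*=[\lambda,\omega_1)$, and let $S\subseteq S^*$ be stationary. Say that $\nu<\lambda$ is \emph{bounded on $S$} if $\{\xi\in S:e_\xi(\nu)\geq\eta\}$ is nonstationary for some $\eta<\omega_1$. If every $\nu$ were bounded, then a single $\eta$ would contain the range of $e_\xi$ for stationarily many $\xi$, which is absurd. Let $\nu(S)$ be the least $\nu$ that is not bounded on $S$, and put
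\[
S[\eta]=\{\xi\in S:e_\xi(\nu(S))=\eta\},\qquad
D(S)=\{\eta:S[\eta]\text{ is stationary}\}.
\]
By Fodor's lemma $D(S)$ is unbounded in $\omega_1$. For $i<\omega$ let $\zeta_i$ be the $i$-th element of $D(S^*)$, and define
\[
S_i=S^*[\zeta_i],\qquad \eta_i=\min D(S_i),\qquad
w(\vec e\,)=\{i<\omega:\eta_{2i}<\eta_{2i+1}\}.
\]
The real $w(\vec e\,)$ depends on the model in which it is computed.

\begin{lemma}\label{ulam}
For every $w\subseteq\omega$ there is a generic extension with the same $\omega_1$ in which $\MA_{\omega_1}$ holds and $w(\vec e\,)=w$.
\end{lemma}

\begin{proof}
Since the sets $D(S_i)$ are unbounded, we can choose $\theta_i\in D(S_i)$ so that $\theta_{2i}<\theta_{2i+1}$ if and only if $i\in w$. Let
\[
T=\omega_1\setminus\bigcup\{S_i[\eta]:i<\omega,\ \eta<\theta_i\}.
\]
The $S_i$ are pairwise disjoint, so $T$ contains $S_i[\eta]$ whenever $\eta\geq\theta_i$. In particular $T$ is stationary. Shoot a club through $T$ with countable conditions \cite{BHK76}, which preserves $\omega_1$ and all stationary subsets of $T$. Then force $\MA_{\omega_1}$ by a ccc forcing. A ground model set is stationary in the extension exactly when its intersection with $T$ was stationary in the ground model.

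For each $\eta\in D(S^*)$ the set $S^*[\eta]$ stays stationary. Indeed, it contains $S_i[\theta_i]$ if $\eta=\zeta_i$, and it is contained in $T$ if $\eta$ is none of the $\zeta_i$. So $\nu(S^*)$ is still not bounded on $S^*$, while all smaller ordinals remain bounded. Hence $\nu(S^*)$, $D(S^*)$ and the $S_i$ are unchanged. For the same reason $\nu(S_i)$ is unchanged, and the new value of $D(S_i)$ is $D(S_i)\setminus\theta_i$. Thus $\eta_i=\theta_i$ in the extension.
\end{proof}

\begin{proof}[Proof of Theorem \ref{coding}]
Put $j=n+2$. In case (a) there is no inner model with a measurable cardinal, since iterating the measure out of the universe leaves a model closed under sharps. So $K$ exists in both cases. In case (a) some set has no sharp in $K$, so the extender sequence of $K$ is bounded and $K=L[A]$ for a set of ordinals $A$.

Let $\lambda$ be suitable and, in case (a), above $\sup A$. For $\lambda\leq\xi<\lambda^+$ let $e_\xi$ be the $K$-least surjection from $\lambda$ onto $\xi$. Collapse $\lambda$ to $\omega$, let $w$ be a real of the resulting model, and pass to the extension given by Lemma \ref{ulam}. We show that $w=w(\vec e\,)$ is $\Delta^1_{j+2}$ there.

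There is a $j$-sequence. In case (b) this is Lemma \ref{sequence}. In case (a), list the subsets of $\lambda$ in the order of constructibility of $L[A]$, which is $\Sigma^1_2$ in a real. By Theorem \ref{core}(3) there is a $\Pi^1_{j+1}$ relation $P$ such that $y$ codes a countable initial segment of $K$ if and only if $\exists v\,P(y,v)$.

Let $Z$ be the set of triples $(p,c,\lambda')$ such that $p$ is a frame, $\omega\leq\lambda'<\omega_1$, and for every countable $\xi\geq\lambda'$ we have $f_{p,c}(\xi)=\langle y,v\rangle$, where:
\begin{enumerate}
\item[(i)] $P(y,v)$ holds;
\item[(ii)] in the structure coded by $y$, $\lambda'$ is a cardinal and there is a surjection from $\lambda'$ onto $\xi$.
\end{enumerate}
By Lemma \ref{frames}, $Z$ is nonempty and $\Pi^1_{j+1}$. For a triple in $Z$ the structures in (ii) have heights cofinal in $\omega_1$. So $\lambda'$ is the largest cardinal of $K|\omega_1$, that is, $\lambda'=\lambda$. Moreover $e_\xi$ is the least surjection from $\lambda$ onto $\xi$ in the $\xi$-th structure. Hence the relation $e_\xi(\nu)=\eta$ is $\Delta^1_j$, uniformly in members of $Z$.

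For a frame $p$ and a real $d$, let $h_{p,d}(\eta)=|f_{p,d}(\eta)|$ if $f_{p,d}(\eta)\in\WO$, and $h_{p,d}(\eta)=0$ otherwise. Each $h_{p,d}$ maps $\omega_1$ to $\omega_1$, and by $\MA_{\omega_1}$ every such map occurs for some $d$. So for $X\subseteq S^*$,
\[
X\text{ is nonstationary}\iff
\exists d\ \forall\xi\in X\ \exists\eta<\xi\ \big(h_{p,d}(\eta)\geq\xi\big).
\]
If $X$ is $\Delta^1_j$, the right-hand side is $\Sigma^1_{j+1}$, uniformly in the parameters. So is the statement that $\nu$ is bounded on $X$.

Consider in turn the conditions defining $\nu(S^*)$, $\zeta_i$, $\nu(S_i)$ and $\eta_i$. Given a member of $Z$ and the ordinals already defined, each is built from these $\Sigma^1_{j+1}$ statements by Boolean operations, number quantifiers and bounded ordinal quantifiers. Each is therefore $\Delta^1_{j+2}$. Quantifying existentially over $Z$ and over the ordinals involved, we see that both $\eta_{2i}<\eta_{2i+1}$ and $\eta_{2i}\geq\eta_{2i+1}$ are $\Sigma^1_{j+2}$ properties of $i$, with no parameters.
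\end{proof}

The upper bounds come from the next lemma, which gains one level over the absoluteness assumed. Say that \emph{two-step $\boldsymbol\Sigma^1_k$-absoluteness} holds if each generic extension $V[g]$ agrees with its own generic extensions on $\Sigma^1_k$ statements about reals of $V[g]$. The bound $\omega_1^V$ below is the analogue of the bound $\omega_1^L$ in \cite{AgSw23}.

\begin{lemma}\label{freeze}
Let $k\geq2$ and assume two-step $\boldsymbol\Sigma^1_k$-absoluteness. For all sufficiently large $\theta$, the ordinals $\sigma^1_{k+1}$ and $\pi^1_{k+1}$ of $V^{\Col(\omega,\theta)}$ are frozen and smaller than $\omega_1^V$.
\end{lemma}

\begin{proof}
By assumption, $\Sigma^1_{k+1}$ statements pass from any generic extension to all further ones. Let $\varphi_e$ be the $e$-th $\Sigma^1_{k+1}$ formula. Let $U\in V$ be the set of $(e,\alpha,\vec\beta)$ with $\vec\beta<\alpha<\omega_1^V$ such that some poset forces $L_\alpha\models\varphi_e(\vec\beta)$. Take $\theta$ so large that posets of size at most $\theta$ suffice for all members of $U$. Then $\Col(\omega,\theta)$ adds a generic for each of them. So in $V^{\Col(\omega,\theta)}$ and in all its generic extensions, the true triples with $\alpha<\omega_1^V$ are exactly the members of $U$. These models therefore agree on which $\alpha<\omega_1^V$ are $\Sigma^1_{k+1}$- or $\Pi^1_{k+1}$-reflecting.

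It remains to find such ordinals. If no $\alpha<\omega_1^V$ were $\Sigma^1_{k+1}$-reflecting in these models, then in $V$ we could use $U$ to assign to each nonzero $\alpha$ a pair $(e,\vec\beta)$ that holds first at $\alpha$. This assignment would be injective, contradicting Fodor's lemma in $V$. For $\Pi^1_{k+1}$, use the complement of $U$.
\end{proof}

\begin{proof}[Proof of Main Theorem \ref{Main3}]
Clearly (1) implies (2). Suppose that there is no inner model of (3). Then Theorem \ref{coding} applies. Given an infinite ordinal $\gamma$, use it with $\lambda>\gamma$ to make a code for $\gamma$ into a $\Delta^1_{n+4}$ real. Every nonzero $\alpha\leq\gamma$ then has a $\Delta^1_{n+4}$ code, and so is both $\Sigma^1_{n+4}$- and $\Pi^1_{n+4}$-describable. By Lemma \ref{describe}, both reflecting ordinals exceed $\gamma$. Thus (2) implies that (3) holds in an inner model.

If every set has a sharp, then two-step $\boldsymbol\Sigma^1_3$-absoluteness holds, by the argument of Martin and Solovay \cite{MaSo69}. If there are $n\geq1$ strong cardinals, then two-step $\boldsymbol\Sigma^1_{n+3}$-absoluteness holds after a collapse, by a theorem of Woodin; see \cite{Wi18}. In either case Lemma \ref{freeze} gives a model of (1).

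If there are infinitely many strong cardinals, the same theorem of Woodin gives two-step absoluteness at all levels after collapsing their supremum. Then no countable ordinal can change its reflection properties, so all the $\sigma^1_n$ and $\pi^1_n$ are frozen. If there is no inner model with infinitely many strong cardinals, then Theorem \ref{coding}(b) applies for some $n$, and $\sigma^1_{n+4}$ is not frozen. Finally, the assertion about the third level is Lemma \ref{freeze} for $k=2$, where the hypothesis is Shoenfield's theorem.
\end{proof}

\section{Concluding remarks}\label{SectConclusion}

In Main Theorem \ref{Main1} the inequalities above the third level are used only to produce strong cardinals, and the Woodin cardinal comes from $\pi^1_3<\sigma^1_3$. The method stops there. A core model closed under $M_1^\sharp$ can have infinitely many strong cardinals without reaching $M_2^\sharp$, and then it need not supply a projective $\omega_1$-sequence of reals.

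\begin{question}
Suppose that in every generic extension $\pi^1_{2n+1}(x)<\sigma^1_{2n+1}(x)$ for all $n$ and all reals $x$. Does $\PD$ hold?
\end{question}

The higher levels cannot simply be dropped from Main Theorem \ref{Main1}. A model of the form $L[x]$ can satisfy $\Delta^1_2$-determinacy. By Shoenfield absoluteness so do all its generic extensions, and by Theorem \ref{third} they all satisfy $\pi^1_3<\sigma^1_3$, although $x$ has no sharp. We do not know whether the measurable cardinals in Main Theorem \ref{Main2} can be replaced by sharps.

\begin{question}
Suppose that every real has a sharp and that $\pi^1_3<\sigma^1_3$. Does $\Delta^1_2$-determinacy hold?
\end{question}

\end{document}
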